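\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}

\title{The Logarithm of the Riemann $\xi$-Function Remains Log-Correlated\\ under the Heat Flow and under Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

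\begin{document}
\maketitle

\begin{abstract}
We extend Selberg's central limit theorem to the de Bruijn--Newman deformation $H_t$ of the Riemann $\xi$-function, to the derivatives $\xi^{(k)}$, and to the image of $\xi$ under even or odd universal factors of P\'olya. The time and the order may vary with the height $T$. The logarithms of these functions converge jointly to a log-correlated field with an explicit cutoff, and so do the displacements of their zeros. In particular, as $t\log T\to0$ the zero counting function of $H_t$ has variance asymptotic to $\frac1{2\pi^2}\log\min(\log T,\frac1{t\log T})$. Boundedness of its error term was known for $t\log T\geq C$, and this range is optimal up to the constant. All results are unconditional. The proof combines (i) Selberg's density estimate and his formula for $\zeta'/\zeta$, (ii) a representation of the deformation as a derivative of random order, and (iii) Jensen's formula on the microscopic scale.
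\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the Riemann $\xi$-function after it has been run through the heat flow, or differentiated many times. Both operations make the zeros more regular. We determine how much of the randomness of the zeros, and of the size of the function, survives.

We first review what is known for $\xi$ itself, and then what is known for its deformations.

Selberg \cite{Sel46} showed that the error term in the Riemann--von Mangoldt formula at height $T$ has Gaussian moments, with variance $\frac1{2\pi^2}\log\log T$. His companion theorem for $\log|\zeta|$ is worked out in Tsang's thesis \cite{Tsa84}, and has a short proof due to Radziwi\l\l\ and Soundararajan \cite{RS17}. Hughes, Nikeghbali and Yor \cite{HNY08} gave a multidimensional version. Bourgade \cite{Bou10} proved that $\log\zeta$ is log-correlated at mesoscopic distances, on and near the critical line.

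P\'olya \cite{Pol27} classified the factors which preserve real zeros of a Fourier integral. The Gaussian factor leads to the functions $H_t$ of de Bruijn \cite{dB50} and Newman \cite{New76}. These have only real zeros exactly when $t\geq\Lambda$, and the Riemann hypothesis says $\Lambda\leq0$. Rodgers and Tao \cite{RT20} proved $\Lambda\geq0$; see also \cite{Dob21}. For fixed $t>0$, Ki, Kim and Lee \cite{KKL09} showed that the high zeros of $H_t$ are real and regularly spaced.

The work closest to ours is \cite{Poly19}, which makes this uniform in $t$. Let $N_t(Y)$ count the zeros of $H_t$ with real part between $0$ and $Y$, and put
\[
g(Y,t)=\frac Y{4\pi}\log\frac Y{4\pi}-\frac Y{4\pi}+\frac{11}8+\frac t{16}\log\frac Y{4\pi}.
\]
By \cite[Theorem 1.5]{Poly19} there is an absolute constant $C$ such that, for $0<t\leq1/2$ and $Y\geq4\pi$,
\begin{equation}\label{eq:polymath}
N_t(Y)-g(Y,t)=\begin{cases}O(1)&\text{if }t\log Y\geq C,\\ O(\log Y)&\text{in general.}\end{cases}
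\end{equation}
A version for Dirichlet $L$-functions appears in \cite{FGMPS26}. In the region $t\log Y<C$, which lies between Selberg's theorem and the bounded regime, the true size and distribution of $N_t-g$ were left undetermined.

The situation for derivatives is similar. Conrey \cite{Con83} proved that for fixed $k$ the proportion of zeros of $\xi^{(k)}$ on the critical line is $1-O(k^{-2})$. Farmer and Rhoades \cite{FR05} and Ki \cite{Ki06} studied the limit $k\to\infty$ at bounded height. Statistics of first derivatives at large height are treated in \cite{Hej89,FGL14}. For $\xi(s+\omega)\pm\xi(s-\omega)$ with $\omega$ fixed, the spacings of zeros are described in \cite{Lag05,Suz15}. We know of no central limit theorem for any of these deformations when the parameter varies with the height.

\subsection{Assumptions.}

Write $\xi(s)=G(s)\zeta(s)$, where $G(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)$. Throughout, $T$ is large, $L=\log T$, and $\tau$ is uniformly distributed on $[T,2T]$. We put $\log_+u=\max(\log u,0)$.

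\begin{definition}\label{def:U}
Let $\mathcal U$ be the set of functions
\[
\varphi(u)=u^ke^{au^2}\prod_{j\geq1}(1+c_ju^2)=\sum_{j\geq0}\varphi_ju^j,
\qquad k\in\mathbb Z_{\geq0},\quad a,c_j\geq0,\quad\sum_jc_j<\infty .
\]
For $\varphi\in\mathcal U$, define $\xi_\varphi=\varphi(\mathrm d/\mathrm ds)\xi=\sum_j\varphi_j\xi^{(j)}$. The shift and the cutoff of $\varphi$ at height $T$ are
\[
\delta=\frac{\varphi'}{\varphi}\Big(\frac L2\Big),\qquad \eta=\delta+\frac1L .
\]
\end{definition}

Up to constant multiples, these are the even and odd universal factors of \cite{Pol27}. We always allow $\varphi$ to depend on $T$. There are three main examples.
\begin{itemize}
\item If $\varphi(u)=e^{tu^2/4}$, then $\xi_\varphi(\frac12+\frac{\ii z}2)=8H_t(z)$ in the normalization of \cite{Poly19,RT20}, and $\delta=tL/4$.
\item If $\varphi(u)=u^k$, then $\xi_\varphi=\xi^{(k)}$ and $\delta=2k/L$.
\item If $\varphi(u)=\cosh\omega u$, then $2\xi_\varphi(s)=\xi(s+\omega)+\xi(s-\omega)$ and $\delta=\omega\tanh(\omega L/2)$.
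\end{itemize}

\subsection{Main Results.}

The function $\xi_\varphi$ has no zeros in $\re s>1$ and is positive on $(1,\infty)$, by Lemma \ref{lem:basic}. We define $\log\xi_\varphi$ on that half-plane by taking it real on $(1,\infty)$, and we continue it to the left along horizontal lines. The same convention applies to $\log G$ and $\log\zeta$. For $x$ not the ordinate of a zero, set
\[
\cL_\varphi(x)=\log\xi_\varphi(\tfrac12+\ii x)-\log G(\tfrac12+\ii x)-\log\varphi(L/2).
\]
When $\varphi=1$ this is $\log\zeta(\frac12+\ii x)$. Our first result identifies the joint limit of these fields.

\begin{theorem}\label{thm:clt}
Fix $r\geq1$. For each $T$, let $\varphi^{(1)},\dots,\varphi^{(r)}\in\mathcal U$ have shifts $\delta_i$ and cutoffs $\eta_i$, and let $h_1,\dots,h_r\in\R$. Suppose that the $\delta_i$ and $h_i$ are bounded. Let $V\to\infty$ with $V\leq\log\log T$, and suppose that the finite limits
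\[
a_{ij}=\lim_{T\to\infty}\frac1V\log_+\frac1{\eta_i+\eta_j+|h_i-h_j|}
\]
exist. Put $\mathbf a=(a_{ij})$ and $Z_i=\cL_{\varphi^{(i)}}(\tau+h_i)$. Then, in distribution,
\[
\sqrt{\frac2V}\,\big(\re Z_1,\dots,\re Z_r,\im Z_1,\dots,\im Z_r\big)\longrightarrow
\mathcal N\left(0,\begin{pmatrix}\mathbf a&0\\0&\mathbf a\end{pmatrix}\right).
\]
\end{theorem}

For instance, take $V=\log\log T$ and $\nu_i\in[0,1]$. Let $\varphi^{(i)}$ be either the heat flow at time $L^{-1-\nu_i}$ or the derivative of order $\lfloor L^{1-\nu_i}\rfloor$. If $|h_i-h_j|=L^{-d_{ij}+o(1)}$ with $d_{ij}\geq0$, then $a_{ij}=\min(\nu_i,\nu_j,d_{ij})$. At a single height, heat flow and differentiation therefore trace out the same Brownian motion in the parameter $\nu$.

The imaginary part of $\cL_\varphi$ governs the zeros. Let $0<\gamma_1^\varphi\leq\gamma_2^\varphi\leq\cdots$ be the positive ordinates of the zeros of $\xi_\varphi$, with multiplicity, whether or not the zeros are on the critical line. Let $N_\varphi(x)$ be the number of these in $(0,x]$. Put $\mathcal M(x)=\frac x{2\pi}\log\frac x{2\pi e}$, and define $g_n$ by $\mathcal M(g_n)=n$.

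\begin{corollary}\label{cor:zeros}
In the setting of Theorem \ref{thm:clt}, let $n_i=\lfloor\mathcal M(\tau+h_i)\rfloor$. Then, in distribution,
\[
\frac L{\sqrt{2V}}\Big(\gamma^{\varphi^{(i)}}_{n_i}-g_{n_i}\Big)_{1\leq i\leq r}\longrightarrow\mathcal N(0,\mathbf a).
\]
\end{corollary}

Both statements follow from an approximation of $\cL_\varphi$ by a sum over primes. The error is bounded in every moment, uniformly in $\varphi$.

\begin{theorem}\label{thm:approx}
Fix $A\geq1$ and an integer $q\geq1$. For $\varphi\in\mathcal U$ with $\delta\leq A$, let
\[
P(x)=\sum_{p\leq Y}p^{-1/2-\ii x},\qquad Y=\exp\Big(\frac1{200\,q\,\eta}\Big).
\]
There are $C$ and $T_0$, depending only on $A$ and $q$, such that $\E|\cL_\varphi(\tau)-P(\tau)|^q\leq C$ for all $T\geq T_0$.
\end{theorem}

Thus the deformation removes the primes with $\log p\gg1/\delta$, and otherwise changes $\log\zeta$ by a bounded amount. This determines the variance in the range left open by \eqref{eq:polymath}.

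\begin{corollary}\label{cor:variance}
If $\delta\leq A$ and $W=\log_+(1/\eta)$, then
\begin{equation}\label{eq:variance}
\E\big(N_\varphi(\tau)-\mathcal M(\tau)\big)^2=\frac W{2\pi^2}+O_A(1+\sqrt W).
\end{equation}
For $\xi^{(k)}$ with $k\ll\log T$, one may take $W=\log_+\frac{\log T}{k+1}$. For the heat flow, uniformly in $0<t\leq1/2$ and large $U$,
\[
\frac1U\int_U^{2U}\big(N_t(u)-g(u,t)\big)^2\rd u=\frac W{2\pi^2}+O(1+\sqrt W),
\qquad W=\log_+\min\Big(\log U,\frac1{t\log U}\Big).
\]
\end{corollary}

\begin{remark}
The first line of \eqref{eq:polymath} therefore fails whenever $t\log Y\to0$, while its mean square version holds with any positive constant in place of $C$. In the same way, $N_\varphi-\mathcal M$ becomes bounded in mean square once $\xi$ is differentiated $\asymp\log T$ times, and not earlier.
\end{remark}

\begin{remark}
Our results are averages over the height. They give no new bound at an individual height, and no information on $\Lambda$. For $\varphi=1$ they are those of \cite{Sel46,Tsa84,Bou10}.
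\end{remark}

\subsection{Outline of the paper.}

The heat flow explains the role of $\delta$. If $\xi_t$ corresponds to $\varphi=e^{tu^2/4}$, then $f=\xi_t'/\xi_t$ solves $\partial_tf=\frac12ff'+\frac14f''$. To the right of the critical line $f\approx L/2$, so the characteristic which reaches $s$ at time $t$ starts near $s+tL/4$. For general $\varphi$ we will prove
\begin{equation}\label{eq:heuristic}
\xi_\varphi(s)\approx G(s)\,\varphi\Big(\frac{G'}{G}(s)\Big)\,\zeta(s+\delta)
\end{equation}
at most heights, when $\re s-\frac12$ is a large multiple of $1/L$.

Section \ref{sec:prelim} collects known facts. In Section \ref{sec:regular} we show that at most heights $\zeta'/\zeta$ is small in a cone, and that this controls $\xi$ on a whole disc, including across the critical line. Section \ref{sec:transport} proves \eqref{eq:heuristic}. There we view $\xi_\varphi$ as a derivative of $\xi$ of random order, and estimate each derivative on its own Cauchy circle. Section \ref{sec:smoothing} moves back to the critical line. We assemble the proofs in Section \ref{sec:proofs}, using a standard limit theorem for prime sums from Appendix \ref{app:primes}.

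Several of these ideas have precedents. Stepping off the critical line is the first step in \cite{Sel46,RS17}. Combining such a step with transport along characteristics is the scheme used for determinants of Wigner matrices in \cite{BM19}; see also \cite{Bou22}. For $H_t$, a shifted argument as in \eqref{eq:heuristic} appears in the Riemann--Siegel expansion of \cite{Poly19}. Reading the coefficients of a real-rooted function as the law of a Bernoulli sum is Harper's method \cite{Har67}.

\section{Preliminaries}\label{sec:prelim}

From now on $A$ and $q$ are fixed, $\delta\leq A$, and $T$ is large in terms of $A$ and $q$. Implied constants depend only on $A$ and $q$. We put
\[
m=8q,\qquad X=T^{1/(24m)},\qquad I=[T/2,3T],\qquad z=\tfrac12+\ii x .
\]
Note that $Y\leq X$. We write $|\mathcal E|$ for the normalized Lebesgue measure of $\mathcal E\subset I$, and $\|\cdot\|$ for the corresponding $L^{2m}$ norm in the variable $x$. Zeros of $\zeta$ in the critical strip are written $\frac12+b+\ii\gamma$.

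\begin{lemma}\label{lem:basic}
The function $\xi_\varphi$ is entire, positive on $(\frac12,\infty)$, and satisfies $\xi_\varphi(1-s)=(-1)^k\xi_\varphi(s)$. Its zeros lie in $0\leq\re s\leq1$. If $x\geq2$ is not an ordinate, then
\begin{equation}\label{eq:count}
N_\varphi(x)=\mathcal M(x)+\frac1\pi\im\cL_\varphi(x)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\xi(s)=\int_\R\Phi(v)e^{(s-1/2)v}\rd v$, where $\Phi$ is even, positive and $O(\exp(-e^{|v|}))$; see \cite[Chapter X]{Tit86}. Hence $\xi_\varphi(s)=\int_\R\Phi(v)\varphi(v)e^{(s-1/2)v}\rd v$. This gives the first sentence. It also shows that the only possible real zero is a simple zero at $\frac12$.

The location of the zeros is classical \cite{dB50}, and we recall the argument. If a polynomial $Q$ has its zeros in the strip, then $\re Q'/Q\neq0$ outside the strip. So $Q'$ and $Q+\ii cQ'$, for real $c$, also have their zeros in the strip. Now approximate $\xi$ by partial Hadamard products, approximate $\varphi$ by $u^k(1+au^2/n)^n\prod_{j\leq n}(1+c_ju^2)$, and apply Hurwitz's theorem twice.

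Finally, apply the argument principle to the rectangle with vertices $2\pm\ii x$, $-1\pm\ii x$. By the symmetries, $\pi N_\varphi(x)=\im\log\xi_\varphi(z)+O(1)$. Stirling's formula gives $\im\log G(z)=\pi\mathcal M(x)+O(1)$.
\end{proof}

Let $\alpha=G'/G$ and $\mathcal D=\{s:\re s\geq\frac12,\ T/3\leq|s|\leq4T\}$. By Stirling's formula, for $s\in\mathcal D$ and $w$ in a fixed bounded set,
\begin{equation}\label{eq:stirling}
\alpha(s)=\frac L2+O(1),\qquad G(s+w)=G(s)e^{\alpha(s)w}\big(1+O(1/T)\big).
\end{equation}
If $u=L/2+O(1)$, then each term of $\frac{\varphi'}\varphi(u)=\frac ku+2au+\sum_j\frac{2c_ju}{1+c_ju^2}$ is at most twice its value at $L/2$ in modulus. Therefore
\begin{equation}\label{eq:phialpha}
\log\varphi(\alpha(s))=\log\varphi(L/2)+O(1),\qquad s\in\mathcal D,
\end{equation}
for the branch which is real when $s$ is real.

Our arithmetic input consists of two unconditional theorems of Selberg. The first is \cite[Theorem 9.19(C)]{Tit86}.

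\begin{theorem}[Density estimate]\label{thm:density}
Uniformly for $0\leq b_0\leq\frac12$, the number of zeros with $b\geq b_0$ and $0<\gamma\leq4T$ is $O(T^{1-b_0/4}L)$.
\end{theorem}

The second is \cite[(4.9)]{Sel46}, restated in \cite[Section 3]{Les14}. Let $u_x$ be twice the maximum of $2/\log X$ and of the numbers $b$, taken over zeros with $|x-\gamma|\leq X^{3|b|}/\log X$.

\begin{theorem}[Selberg's formula]\label{thm:formula}
There are weights $0\leq\omega_n\leq1$, equal to $1$ for $n\leq X$, with the following property. Let $D(s)=\sum_{n\leq X^3}\omega_n\Lambda(n)n^{-s}$, where $\Lambda(n)$ is the von Mangoldt function. For $x\asymp T$ and $u\geq u_x$,
\[
-\frac{\zeta'}\zeta(z+u)=D(z+u)+O\Big(X^{-u/2}\big(|D(z+u_x)|+L\big)\Big).
\]
\end{theorem}

We also use the moment bound
\begin{equation}\label{eq:moments}
\Big\|\sum_{n\leq T^{1/m}}a_nn^{-\ii x}\Big\|^2\ll\sum_nd_m(n)|a_n|^2 ,
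\end{equation}
where $d_m$ is the $m$-fold divisor function. To prove it, apply the mean value theorem for Dirichlet polynomials to the $m$-th power. Then use the Cauchy--Schwarz inequality and $d_m(nn')\leq d_m(n)d_m(n')$.

Since $d_m(p^l)\leq(l+1)^m$, it follows that $\|D(z+u)\|\ll1/u$ for $0<u\leq2$. Likewise $\|D'(z+u)\|\ll\min(L,1/u)^2$ for $0\leq u\leq2$, and $D'(z+u)\ll2^{-u}$ for $u\geq2$. Hence
\begin{equation}\label{eq:Dstar}
D^*(x):=\sup_{u\geq0}|D(z+u)|\leq\int_0^\infty|D'(z+u)|\rd u
\qquad\text{satisfies}\qquad\|D^*\|\ll L .
\end{equation}
These bounds are unaffected by a bounded translation of $x$.

\section{Regular Heights}\label{sec:regular}

Let $K_0$ be a large constant, depending on $A$ and $q$. For $K_0\leq K\leq80L$ we use the notation
\[
y_0=\frac KL,\qquad\Delta=\delta+y_0,\qquad M=K^{1/4}.
\]
Thus $\eta\leq\Delta\leq K\eta$ and $\Delta\leq A+80$. Implied constants never depend on $K$. Define the convex cone
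\[
\mathcal C=\{u+\ii h:\ u\geq\max(\Delta,|h|)/8\}.
\]

\begin{definition}
A height $x\in I$ is $K$-regular if the following two conditions hold.
\begin{itemize}
\item[(R1)] Every zero with $b\geq\Delta/64$ satisfies $|\gamma-x|>100X^{3b}/\log X$.
\item[(R2)] We have $|\zeta'/\zeta|\leq M/\Delta$ on $z+\mathcal C$.
\end{itemize}
\end{definition}

Since $X^{3b}/\log X\geq3b$, the zeros in (R1) satisfy $|\gamma-x|>300b$.

\begin{proposition}\label{prop:regular}
The set of heights which are not $K$-regular has normalized measure $O(K^{-4q})$. It is empty if $K\geq40L$. Moreover, the function
\[
U_K(x)=\1_{\mathrm{(R1)}}\big(\log\zeta(z+\Delta)-P(x)\big)
\]
satisfies $\|U_K\|\ll\sqrt K$.
\end{proposition}

\begin{proof}
If $K\geq40L$, then (R1) is vacuous and $|\zeta'/\zeta|\leq1\leq M/\Delta$ on $z+\mathcal C$. So every height is regular.

In general $X^3\leq T^{1/8}$. By Theorem \ref{thm:density} and partial summation, (R1) fails on a set of normalized measure
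\[
\ll\frac1{TL}\sum_{b\geq\Delta/64,\ 0<\gamma\leq4T}T^{b/8}\ll e^{-\Delta L/512}\leq e^{-K/512}.
\]

Suppose that (R1) holds, and let $\mathcal C'=\{u+\ii h:u\geq\max(\Delta,|h|)/32\}$. Then $\zeta'/\zeta$ is holomorphic on $z+\mathcal C'$. Take $u+\ii h\in\mathcal C'$. A zero with $b>u/2$ has $b>\Delta/64$ and $|h|<64b$. By (R1) it satisfies $|\gamma-x-h|>X^{3b}/\log X$. Also $u\geq4/\log X$ because $K_0$ is large. Hence $u_{x+h}\leq u$, and Theorem \ref{thm:formula} applies at $z+u+\ii h$. With \eqref{eq:Dstar} we obtain
\[
\Big\|\1_{\mathrm{(R1)}}\frac{\zeta'}\zeta(z+u+\ii h)\Big\|\ll\frac1u+LX^{-u/2}\ll\frac1u,
\qquad u+\ii h\in\mathcal C',\quad u\leq2 .
\]
If $u+\ii h\in\mathcal C$ and $u\leq3/2$, the disc of radius $u/4$ about this point lies in $\mathcal C'\cap\{u\leq2\}$. If $u\geq3/2$, then $|\zeta'/\zeta|\leq1$. By the mean value property,
\[
\sup_{z+\mathcal C}\Big|\frac{\zeta'}\zeta\Big|\ll1+\iint_{\mathcal C'\cap\{u\leq2\}}\Big|\frac{\zeta'}\zeta(z+u+\ii h)\Big|\frac{\rd u\rd h}{u^2}.
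\]
Minkowski's inequality bounds the norm of $\1_{\mathrm{(R1)}}$ times the right side by $O(1/\Delta)$. By Markov's inequality, the set where (R1) holds and (R2) fails has normalized measure $O(M^{-2m})=O(K^{-4q})$.

For the last claim, integrate Theorem \ref{thm:formula} over $u\geq\Delta$. Under (R1) this gives
\[
\log\zeta(z+\Delta)=\sum_{2\leq n\leq X^3}\frac{\omega_n\Lambda(n)}{n^{z+\Delta}\log n}+O\Big(1+\frac{D^*(x)}L\Big).
\]
The error term and the higher prime powers have norm $O(1)$, by \eqref{eq:Dstar} and \eqref{eq:moments}. After subtracting $P$, a prime $p$ has coefficient $p^{-1/2}(\omega_pp^{-\Delta}-\1_{p\leq Y})$, with $\omega_p=0$ for $p>X^3$. Let $Y_1=\exp(1/(200q\Delta))\leq Y$. The sum of the squares of the coefficients is at most
\[
\sum_{p\leq Y_1}\frac{(\Delta\log p)^2}p+\sum_{Y_1<p\leq Y}\frac1p+\sum_{p>Y_1}\frac1{p^{1+2\Delta}}\ll\log K .
\]
Now apply \eqref{eq:moments}.
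\end{proof}

Regularity also bounds $\xi$ outside the cone, where $\zeta$ may vanish. For $\omega\in\mathbb C$, put
\[
v(\omega)=\max\big(|\re\omega|,\ |\im\omega|/8,\ \Delta/8\big).
\]

\begin{lemma}\label{lem:majorant}
If $x$ is $K$-regular and $\omega$ lies in a fixed bounded set, then
\[
|\xi(z+\omega)|\ll|G(z)\zeta(z+\Delta)|\exp\Big(\frac{v(\omega)L}2+M+\frac{2M|\omega|}\Delta\Big).
\]
\end{lemma}

\begin{proof}
Write $\omega=u+\ii h$ and $v=v(\omega)$. We claim that $|\xi(z+\omega)|\leq|\xi(z+v+\ii h)|$. If $v=|u|$, this is the functional equation.

Otherwise $|u|<v=\max(\Delta,|h|)/8$, and we use the Hadamard product. The factor of a zero on the critical line increases with $|u|$. For $b>0$, group the two zeros $\frac12\pm b+\ii\gamma$ and put $d=x+h-\gamma$. Their squared contribution is proportional to $f(u)=((u-b)^2+d^2)((u+b)^2+d^2)$, and
\[
f(v)-f(u)=(v^2-u^2)(v^2+u^2+2d^2-2b^2).
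\]
This is nonnegative if $b\leq v/\sqrt2$. If $b>v/\sqrt2$, then $b>\Delta/12$ and $|h|<12b$. Condition (R1) gives $|d|\geq b$, so it is again nonnegative. The claim follows.

The point $v+\ii h$ lies in $\mathcal C$, at distance at most $\Delta+2|\omega|$ from $\Delta$. Integrate (R2) along the segment between them, and use \eqref{eq:stirling}.
\end{proof}

\section{Transport}\label{sec:transport}

Our goal in this section is Proposition \ref{prop:transport}, the precise form of \eqref{eq:heuristic}. Let $J$ and $\theta$ be independent random variables, with $\theta$ uniform on $[-\pi,\pi]$ and
\[
\P(J=j)=\frac{\varphi_j(L/2)^j}{\varphi(L/2)}.
\]
We set
\[
\mu=\E J=\frac{\delta L}2,\qquad w=\frac{2J}Le^{\ii\theta},\qquad R=|J-\mu|+J|\theta|,\qquad
\langle F\rangle=\E\big[\sqrt{J+1}\,e^{-J}F\big].
\]
Note that $|w-\delta|\leq2R/L$. For an entire function $f$, estimate $f^{(j)}(0)$ by Cauchy's formula on the circle of radius $2j/L$. Since $j!\leq e\sqrt{j+1}\,(j/e)^j$, we get
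\begin{equation}\label{eq:cauchy}
\sum_j\varphi_j|f^{(j)}(0)|\leq e\,\varphi(L/2)\,\langle|f(w)|\rangle .
\end{equation}

The generating function of $J$ is $\E\lambda^J=\varphi(\lambda L/2)/\varphi(L/2)$. By Definition \ref{def:U}, $(J-k)/2$ is therefore a sum of independent Poisson and Bernoulli variables. Hence $\operatorname{Var}J\leq2\mu$, and, using $2\lambda\leq e^{2\lambda}-1$ for the constant part,
\begin{equation}\label{eq:mgf}
\E e^{\lambda J}\leq\exp\Big(\frac\mu2(e^{2\lambda}-1)\Big),\qquad\lambda\in\R .
\end{equation}

\begin{lemma}\label{lem:J}
Let $0\leq\kappa\leq1/8$. Then
\begin{equation}\label{eq:Ja}
\langle e^{J|\cos\theta|+\kappa J}\rangle\ll e^{2\kappa\mu},\qquad
\langle e^{J/8+\kappa J}\rangle\ll e^{-\mu/3}.
\end{equation}
If also $\kappa^2\mu\leq1$, then
\begin{equation}\label{eq:Jb}
\langle e^{J\cos\theta+\kappa R}\rangle\ll1,\qquad
\langle R\,e^{J\cos\theta+\kappa R}\rangle\ll\sqrt\mu .
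\end{equation}
\end{lemma}

\begin{proof}
The average of $e^{J|\cos\theta|}$ over $\theta$ is $O(e^J/\sqrt{J+1})$. So the first quantity is $\ll\E e^{\kappa J}\leq e^{2\kappa\mu}$. The second is $\ll\E e^{-5J/8}\leq e^{-\mu/3}$, by \eqref{eq:mgf}.

For \eqref{eq:Jb}, use $\cos\theta-1\leq-\theta^2/5$ to write
\[
J(\cos\theta-1)+\kappa R\leq-\frac{J\theta^2}{10}+\frac52\kappa^2J+\kappa|J-\mu|
\leq-\frac{J\theta^2}{10}+2\kappa|J-\mu|+\frac52 .
\]
After averaging over $\theta$, the two quantities are bounded by constant multiples of
\[
\E e^{2\kappa|J-\mu|}\qquad\text{and}\qquad\E\big[(|J-\mu|+\sqrt J)\,e^{2\kappa|J-\mu|}\big].
\]
By \eqref{eq:mgf}, $\E e^{\lambda(J-\mu)}\leq e^{2\lambda^2\mu}$ for $|\lambda|\leq\frac12$. Thus $\E e^{4\kappa|J-\mu|}\ll1$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The next lemma allows us to discard the large circles.

\begin{lemma}\label{lem:tail}
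There is a constant $B=B(A)\geq100$ such that, for $s\in\mathcal D$ and $|w'|\leq400$,
\[
\big\langle\1_{J>BL}\big(|\xi(s+w'+w)|+|G(s)e^{\alpha(s)w}|\big)\big\rangle\ll T^{-3}|G(s)|.
\]
\end{lemma}

\begin{proof}
For every $\omega\in\mathbb C$ we have, with an absolute constant $C$,
\[
|\xi(s+\omega)|\leq|G(s)|\exp\big(C(1+|\omega|)\log(T+|\omega|)\big).
\]
Indeed, suppose that $|\omega|\leq T/10$. Reflecting $s+\omega$ in the critical line if necessary, we may assume $\re(s+\omega)\geq\frac12$; this does not increase $|\omega|$. The bound then follows from $\zeta\ll T$ and $|\alpha|\leq L$. If $|\omega|>T/10$, it follows from $\log|\xi(s+\omega)|\leq C|\omega|\log|\omega|$ and $|G(s)|\geq e^{-CT}$.

Consequently, on $\{J=j\}$ with $j>100L$, the sum in parentheses in the statement is at most $|G(s)|\exp(C_1j\log(T+j)/L)$, with $C_1$ absolute. On the other hand, \eqref{eq:mgf} and $\mu\leq AL$ give
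\[
\P(J=j)\leq\exp\Big(-\frac j2\log\frac j{eAL}\Big),\qquad j\geq AL .
\]
Choose $B$ with $\frac12\log\frac B{eA}\geq2C_1+1$. The product of the two exponentials is then at most $e^{-j}$ for $BL<j\leq T$. The same holds for $j>T$ because $T$ is large. Sum over $j>BL$.
\end{proof}

Define
\[
\mathcal R(s)=\frac{\xi_\varphi(s)}{G(s)\,\varphi(\alpha(s))\,\zeta(s+\delta)} .
\]

\begin{proposition}\label{prop:transport}
\leavevmode
\begin{itemize}
\item[(i)] If $s\in\mathcal D$ and $\re s\geq2B+2$, then $\mathcal R(s)=1+O(L^{-1/2})$.
\item[(ii)] If $x$ is $K$-regular and $y_0\leq y\leq2B+2$, then $\mathcal R(z+y)=1+O(K^{-1/4})$.
\item[(iii)] If $x$ is $K$-regular and $|w'|\leq5y_0$, then $|\xi_\varphi(z+w')|\ll e^{4K}\varphi(L/2)\,|G(z)\zeta(z+\Delta)|$.
\end{itemize}
\end{proposition}

\begin{proof}
In (ii) put $s=z+y$. In both (i) and (ii) we apply \eqref{eq:cauchy} to the function $\omega\mapsto\xi(s+\omega)-G(s)\zeta(s+\delta)e^{\alpha(s)\omega}$. By \eqref{eq:phialpha},
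\[
|\mathcal R(s)-1|\ll\langle Q\rangle,\qquad
Q=\Big|\frac{\xi(s+w)}{G(s)\zeta(s+\delta)}-e^{\alpha(s)w}\Big| .
\]
We have $|\log\zeta(s+\delta)|\leq L$. In (i) this is clear, and in (ii) it follows by integrating (R2) up to the line $\re s=2$. By Lemma \ref{lem:tail}, the event $J>BL$ contributes $O(1/T)$. So we may assume $|w|\leq2B$. Then $|e^{\alpha(s)w}|\asymp e^{J\cos\theta}$.

\smallskip\noindent\emph{Proof of (i).} The segment from $s+\delta$ to $s+w$ lies in the half-plane $\re\geq2$, where $|\zeta'/\zeta|\leq1$. With $\kappa=2/L$, \eqref{eq:stirling} gives
\begin{equation}\label{eq:Qinside}
Q\ll(\kappa R+1/T)\,e^{J\cos\theta+\kappa R}.
\end{equation}
By \eqref{eq:Jb}, this contributes $O(\kappa\sqrt\mu+1/T)=O(L^{-1/2})$.

\smallskip\noindent\emph{Proof of (ii).} Now take $\kappa=4M/(\Delta L)$. Since $\Delta L=K+2\mu$ and $K_0$ is large,
\[
\kappa\leq\frac18,\qquad\kappa^2\mu\leq8K^{-1/2}\leq1,\qquad2\kappa\mu\leq4M .
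\]
Suppose first that $y+w\in\mathcal C$. The segment from $s+\delta$ to $s+w$ lies in $z+\mathcal C$, so (R2) gives \eqref{eq:Qinside} with the present $\kappa$. By \eqref{eq:Jb}, this case contributes $O(K^{-1/4})$.

Suppose next that $y+w\notin\mathcal C$. Then $v=v(y+w)$ equals $\max(-y-\re w,\ |\im w|/8,\ \Delta/8)$, so
\[
e^{vL/2}\leq e^{-yL/2+J|\cos\theta|}+e^{J/8+\Delta L/16}.
\]
We apply Lemma \ref{lem:majorant} with $\omega=y+w$, together with
\[
|G(z)|\ll e^{-yL/2}|G(s)|,\qquad|\zeta(z+\Delta)|\leq e^{My/\Delta}|\zeta(s+\delta)|,\qquad
M+\frac{3My}\Delta\leq\frac{4M}K\,yL\leq\frac{yL}8 .
\]
This bounds the first term of $Q$ by $O(\exp((v-y)L/2+yL/8+\kappa J))$. The same bound holds for the second term, because $\re w\leq v-y$. By \eqref{eq:Ja}, this case contributes
\[
\ll e^{-7yL/8+4M}+e^{-3yL/8+\Delta L/16-\mu/3}\ll e^{-K/4}.
\]
In the last step we used $yL\geq K$ and $\Delta L/16=K/16+\mu/8$.

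\smallskip\noindent\emph{Proof of (iii).} Apply \eqref{eq:cauchy} to $\omega\mapsto\xi(z+w'+\omega)$. Since $|\zeta(z+\Delta)|\geq1/T$, Lemma \ref{lem:tail} disposes of the event $J>BL$. Otherwise, use Lemma \ref{lem:majorant} and $v(w'+w)\leq v(w)+5y_0$. With $\kappa$ as in (ii), we get
\[
|\xi(z+w'+w)|\ll|G(z)\zeta(z+\Delta)|\,e^{3K+\kappa J}\big(e^{J|\cos\theta|}+e^{J/8+\Delta L/16}\big).
\]
The claim follows from \eqref{eq:Ja}.
\end{proof}

\section{Smoothing}\label{sec:smoothing}

We now compare $\xi_\varphi$ on the critical line with its value at $z+y_0$. This needs no information on where its zeros lie.

\begin{proposition}\label{prop:smoothing}
Let $x$ be $K$-regular and not the ordinate of a zero of $\xi_\varphi$. Then
\begin{gather}
|\im\cL_\varphi(x)-\im\log\zeta(z+\Delta)|\ll K,\label{eq:im}\\
L\int_{-1/L}^{1/L}\big|\re\cL_\varphi(x+h)-\log|\zeta(z+\Delta)|\big|^q\rd h\ll K^{q+1}.\label{eq:re}
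\end{gather}
\end{proposition}

\begin{proof}
Follow the path which goes vertically from the real point $T$ to $T+\ii x$, and then horizontally to $z+y_0$. It lies in $\mathcal D$. By parts (i) and (ii) of Proposition \ref{prop:transport}, $|\mathcal R-1|\leq\frac12$ along it. At the starting point all the factors of $\mathcal R$ are positive. Continuing their logarithms along the path, and using \eqref{eq:stirling} and \eqref{eq:phialpha}, we obtain
\begin{equation}\label{eq:offline}
\log\xi_\varphi(z+y_0)=\log G(z)+\log\varphi(L/2)+\log\zeta(z+\Delta)+\frac K2+O(1).
\end{equation}

Let $f(\omega)=\xi_\varphi(z+y_0+y_0\omega)$. By \eqref{eq:offline} and Proposition \ref{prop:transport}(iii), we have $|f|\leq e^{5K}|f(0)|$ on $|\omega|\leq4$. Jensen's formula shows that $f$ has $O(K)$ zeros $\rho$ in $|\omega|<3$. On this disc, write
\[
f(\omega)=e^{\psi(\omega)}\prod_\rho\frac{3(\omega-\rho)}{9-\bar\rho\omega}
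\]
with $\psi$ holomorphic. The maximum principle gives $\re\psi\leq\log|f(0)|+5K$, while $\re\psi(0)\geq\log|f(0)|$. By the Borel--Carath\'eodory inequality, $\psi(\omega)-\psi(0)\ll K$ for $|\omega|\leq2$.

The argument of each factor in the product changes by at most $2\pi$ along the segment $[-1,0]$. So the argument of $f$ changes by $O(K)$ there. With \eqref{eq:offline}, this proves \eqref{eq:im}.

For $|\omega|\leq2$, each factor has modulus between $|\omega-\rho|/5$ and $1$. Hence
\[
\Big|\log\Big|\frac{f(\omega)}{f(0)}\Big|\Big|\ll K+\sum_\rho\log\frac5{|\omega-\rho|}.
\]
Take $\omega=-1+\ii h/y_0$ with $|h|\leq1/L$, which ranges over a segment of length $2/K$. The average of $\log^q(5/|\omega-\rho|)$ over this segment is $O(\log^qK)=O(K)$, uniformly in $\rho$. Minkowski's inequality, \eqref{eq:offline} and $|G(z+\ii h)|\asymp|G(z)|$ now give \eqref{eq:re}.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

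\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $K$ run over the numbers $2^iK_0\leq80L$ with $i\geq0$. Let $\mathcal E_K$ be the set of $x\in I$ for which $K$ is the smallest of these numbers such that $x$ is $K$-regular. By Proposition \ref{prop:regular}, the sets $\mathcal E_K$ partition $I$, and $|\mathcal E_K|\ll K^{-4q}$.

For almost every $x\in\mathcal E_K$, Proposition \ref{prop:smoothing} shows that
\[
E(x):=|\im\cL_\varphi(x)-\im P(x)|^q+L\int_{-1/L}^{1/L}|\re\cL_\varphi(x+h)-\re P(x)|^q\rd h\ll K^{q+1}+|U_K(x)|^q .
\]
By the Cauchy--Schwarz inequality and $\|U_K\|\ll\sqrt K$,
\[
\frac1T\int_IE(x)\rd x\ll\sum_K\Big(K^{q+1}|\mathcal E_K|+\|U_K\|^q|\mathcal E_K|^{1/2}\Big)
\ll\sum_K\big(K^{1-3q}+K^{-3q/2}\big)\ll1 .
\]
This proves the bound for the imaginary part. For $|h|\leq1/L$, \eqref{eq:moments} gives $\|P(x+h)-P(x)\|\ll|h|\log Y\ll1$. So we may replace $P(x)$ by $P(x+h)$ in the integral defining $E$. The substitution $x\mapsto x-h$ then proves the bound for the real part on $[T,2T]$.
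\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The laws of $\tau+h_i$ and $\tau$ are within $O(1/T)$ in total variation. Let $P_i$ be the prime sum attached to $\varphi^{(i)}$ in Theorem \ref{thm:approx}, with $q=2$. Then $(Z_i-P_i(\tau+h_i))/\sqrt V\to0$ in probability. The theorem follows from Lemma \ref{lem:primes}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zeros}]
Fix real numbers $v_1,\dots,v_r$, and put $x_i=\tau+h_i$ and $h_i'=v_i\sqrt{2V}/L$. Since $\mathcal M'\sim L/(2\pi)$, we have $x_i-7/L\leq g_{n_i}\leq x_i$. Dropping the superscript on $\varphi^{(i)}$, the monotonicity of $N_\varphi$ gives
\[
\{N_\varphi(x_i+h_i'-7/L)\geq n_i\}\subset\{\gamma^\varphi_{n_i}\leq g_{n_i}+h_i'\}\subset\{N_\varphi(x_i+h_i')\geq n_i\}.
\]
At either of the two points $x'$ appearing here, \eqref{eq:count} gives
\[
\pi\sqrt{\frac2V}\,\big(N_\varphi(x')-n_i\big)=v_i+\sqrt{\frac2V}\,\im\cL_\varphi(x')+o(1).
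\]
Since $\eta_i\geq1/L$, moving the $h_i$ by $O(\sqrt V/L)$ changes the logarithms defining $a_{ij}$ by $O(\log V)$. So the limits $a_{ij}$ are unchanged. By Theorem \ref{thm:clt} and the symmetry of the Gaussian law, the joint distribution function converges to that of $\mathcal N(0,\mathbf a)$ at its continuity points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:variance}]
By \eqref{eq:count} and Theorem \ref{thm:approx} with $q=2$, the difference between $N_\varphi(\tau)-\mathcal M(\tau)$ and $\pi^{-1}\im P(\tau)$ is bounded in $L^2$. Expanding the square and using $Y\leq T^{1/400}$,
\[
\E(\im P(\tau))^2=\frac12\sum_{p\leq Y}\frac1p+O(1)=\frac W2+O(1).
\]
This proves \eqref{eq:variance}. For $\varphi=u^k$ we have $\eta=(2k+1)/L$.

For the heat flow, let $C$ be the constant in \eqref{eq:polymath}. If $t\log U\geq C$, the claim follows from \eqref{eq:polymath}. Otherwise take $T=U/2$, so that $\delta\leq C/4$. Then $N_t(2x)=N_\varphi(x)$ and $g(2x,t)=\mathcal M(x)+O(1)$ for $x\in[T,2T]$. The claim follows from \eqref{eq:variance} with $\eta=tL/4+1/L$.
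\end{proof}

\appendix
\section{Central Limit Theorem for Prime Sums}\label{app:primes}

The following lemma is of a standard type; compare \cite{HNY08,Bou10}. We include a proof because the cutoffs vary with $i$.

\begin{lemma}\label{lem:primes}
In the setting of Theorem \ref{thm:clt}, let $Y_i=\exp(1/(400\eta_i))$ and $P_i(x)=\sum_{p\leq Y_i}p^{-1/2-\ii x}$. Then the conclusion of that theorem holds with $P_i(\tau+h_i)$ in place of $Z_i$.
\end{lemma}

\begin{proof}
Replace $Y_i$ by $Y_i'=\min(Y_i,T^{1/V})$. By the mean value theorem for Dirichlet polynomials, the discarded terms have mean square $\ll\sum_{T^{1/V}<p\leq T}1/p\ll\log V=o(V)$.

The shortened sums have length $T^{o(1)}$, and $\E(n/n')^{\ii\tau}\ll\max(n,n')/T$ for $n\neq n'$. Let $\chi_p$ be independent and uniform on the unit circle. By unique factorization, every fixed mixed moment of the shortened sums agrees, up to $o(1)$, with the corresponding moment of
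\[
S_i=\sum_{p\leq Y_i'}\chi_p\,p^{-1/2-\ii h_i}.
\]
We have $\E S_iS_j=0$. For bounded $h$, the prime number theorem and partial summation give
\[
\sum_{p\leq Y}p^{-1-\ii h}=\log_+\min(\log Y,1/|h|)+O(1).
\]
Therefore $\E S_i\overline{S_j}=a_{ij}V+o(V)$. Every joint cumulant of order at least three of the real and imaginary parts of the $S_i$ is $O(\sum_pp^{-3/2})=O(1)$. After normalization by $\sqrt{2/V}$, all mixed moments thus converge to those of the stated Gaussian vector.
\end{proof}

\end{document}
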